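\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Geom}{\textup{Geom}}
\newcommand{\Var}{\textup{Var}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Random contingency tables with arbitrary dense margins]{Entries of random contingency tables\\ with arbitrary dense margins}
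\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a uniform random $m\times n$ contingency table in which every row and column has average at least $\eps$, and let $Z$ be Barvinok's typical table. We prove that every entry $X_{ij}$ is within total variation distance $O(\nu_{ij}^{-1/2})$ of the geometric distribution with mean $z_{ij}$. Here $\nu_{ij}$ is an explicit function of $Z$, which is at least $\min(i,j)$ when the margins are sorted. We also prove that $\E[X_{ij}]=z_{ij}\exp O(\nu_{ij}^{-1/2})$ for large $m$ and $n$, so the typical table gives every expectation up to a constant factor. The constants depend only on~$\eps$, and the exponent $1/2$ is optimal. We assume no symmetry, no upper bound on $Z$, and no relation between $m$ and $n$. For the two-valued margins of Dittmer, Lyu and Pak, this improves the rate of geometric approximation in every block and removes the restrictions $\delta>1/2$ and $B\ne B_c$.
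\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random contingency tables}
A \emph{contingency table} with margins $\mathbf r=(r_1,\dots,r_m)$ and $\mathbf c=(c_1,\dots,c_n)$ is a nonnegative integer matrix with these row and column sums. Let $X=(X_{ij})$ be a uniformly random such table. Barvinok \cite{B09,B10} associated with the margins the \emph{typical table} $Z=(z_{ij})$, which maximizes
\[
\sum_{i,j}\ (z_{ij}+1)\log(z_{ij}+1)-z_{ij}\log z_{ij}
\]
over nonnegative real matrices with the same margins. He asked whether an individual entry $X_{ij}$ is asymptotically geometric with mean $z_{ij}$, see \cite[\S6]{B12}.

The typical table can be very sensitive to the margins. Dittmer, Lyu and Pak \cite{DLP} considered
\begin{equation}\label{eq:DLP}
\mathbf r=\mathbf c=\bigl(\underbrace{\lfloor BCn\rfloor,\dots,\lfloor BCn\rfloor}_{\lfloor n^\delta\rfloor},\underbrace{\lfloor Cn\rfloor,\dots,\lfloor Cn\rfloor}_{n}\bigr),
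\end{equation}
where $z_{11}$ jumps from order $1$ to order $n^{1-\delta}$ as $B$ crosses $B_c=1+\sqrt{1+1/C}$. For $1/2<\delta<1$ they showed that all entries are asymptotically geometric, so that $X$ has the same phase transition. We show that $X$ follows $Z$ entry by entry for \emph{all} dense margins.

\begin{corollary}[see Theorems \ref{thm:TV} and \ref{thm:mean}]\label{cor:intro}
For every $\eps>0$ there is a constant $K$ with the following property. Suppose that $m,n\ge K$, $r_1\ge\dots\ge r_m\ge\eps n$ and $c_1\ge\dots\ge c_n\ge\eps m$. Then for all $i,j$,
\[
K^{-1}z_{ij}\le \E[X_{ij}]\le Kz_{ij}\qquad\text{and}\qquad d_{TV}\bigl(X_{ij},\Geom(z_{ij})\bigr)\le \frac{K}{\sqrt{\min(i,j)}}.
\]
\end{corollary}

Here the margins may all be distinct, and the entries of $Z$ may occupy any number of different orders of magnitude.

\subsection{Background}
For uniform margins, the limit law of an entry was found by Chatterjee, Diaconis and Sly \cite{CDS} for doubly stochastic matrices; see Wu \cite{Wu} for integer tables. Lyu and Mukherjee \cite{LM} obtained limit laws of entries for general base measures and \emph{tame} margins, where the $z_{ij}$ lie between two positive constants, and thereby settled a conjecture of Barvinok. Barvinok and Hartigan \cite{BH} gave an asymptotic count of tables with \emph{smooth} margins, where $m$ and $n$ are comparable and so are all the $z_{ij}$. Neither class contains the supercritical margins \eqref{eq:DLP}.

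The papers \cite{DLP,LM} are the closest to this one. Both transfer very rare events from a matrix of independent entries to $X$, at a cost of $e^{O(n\log n)}$ for square tables. This is why \cite{DLP} needs blocks with many more than $n$ entries, that is, $\delta>1/2$ for the top left block.

We argue differently, in two steps. Put $\Theta(x)=\log(1+1/x)$. By the Lagrange conditions, $Z$ is the positive matrix with the given margins for which $\Theta(z_{ij})$ is \emph{additive}, i.e.\ of the form $\la_i+\la_j'$. In Sections \ref{s:flat} and \ref{s:add} we show that $\Theta(\E[X_{ij}])$ is nearly additive. The main outside input is the log-concavity of the number of tables, which comes from the Lorentzian polynomials of Br\"and\'en and Huh \cite{BrH}, as applied by Br\"and\'en, Leake and Pak \cite{BLP}. In Sections \ref{s:stab} and \ref{s:mean} we deduce that $\E[X]$ is close to $Z$. Related stability estimates were known for smooth margins \cite[\S3]{BH} and for tame margins \cite{LM}. Ours has to hold across phase transitions, and it rests on an identity for the kernel $(\alpha+\beta)^{-2}$.

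\subsection{Notation}
We write $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$. As in \cite{DLP}, $\Geom(z)$ is the geometric law on $\mathbb N=\{0,1,\dots\}$ with mean $z$, and $d_{TV}$ is the $\ell^1$ distance between mass functions. The inverse of $\Theta$ is $f(\theta)=1/(e^\theta-1)$. Log-concave sequences have no internal zeros.

The letters $c$ and $K$ denote positive constants that may change from line to line. We write $a\ls b$ for $a\le Kb$, and $a\asymp b$ for $a\ls b\ls a$. Unless stated otherwise, constants depend only on $\eps$, and on the parameters $\la$ and $\kappa$ where these appear.

\section{Statement of results}

Call the margins \emph{$\eps$-dense} if $r_i\ge\eps n$ and $c_j\ge\eps m$ for all $i,j$. Define
\[
\nu_{ij}:=\min\biggl\{\sum_{l=1}^n\Bigl(1\wedge\frac{z_{il}}{z_{ij}}\Bigr)^2,\ \sum_{k=1}^m\Bigl(1\wedge\frac{z_{kj}}{z_{ij}}\Bigr)^2\biggr\}.
\]
This is an effective number of entries as large as $z_{ij}$ in its row and in its column. If the margins are nonincreasing, then $Z$ is nonincreasing in both indices, so $\nu_{ij}\ge i\wedge j$.

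\begin{theorem}\label{thm:TV}
For every $\eps>0$ there is $K$ such that for all $\eps$-dense margins and all $i,j$,
\[
d_{TV}\bigl(X_{ij},\Geom(z_{ij})\bigr)\le K\nu_{ij}^{-1/2}.
\]
\end{theorem}

The second result has content even when $\nu_{ij}$ is bounded.

\begin{theorem}\label{thm:mean}
For every $\eps>0$ there is $K$ such that for all $\eps$-dense margins with $m,n\ge K$ and all $i,j$,
\[
\Bigl|\log\frac{\E[X_{ij}]}{z_{ij}}\Bigr|\le K\nu_{ij}^{-1/2}.
\]
\end{theorem}

The dependence on $\nu_{ij}$ is best possible.

\begin{theorem}\label{thm:sharp}
There is a sequence of $\frac12$-dense margins with $\nu_{12}\to\infty$ along which, for $(i,j)=(1,2)$, the left-hand sides in Theorems \ref{thm:TV} and \ref{thm:mean} are both at least $c\,\nu_{12}^{-1/2}$.
\end{theorem}

For the margins \eqref{eq:DLP}, the entries of $Z$ outside the top left block are of order $1$. Hence $\nu_{ij}\asymp n$ outside this block, and $\nu_{11}\asymp n^\delta+n/z_{11}^2$. Since $z_{11}$ is bounded for $B<B_c$ by \cite[Lemma 5.1]{DLP}, we obtain the following.

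\begin{corollary}\label{cor:DLP}
Fix $B,C>0$ and $0\le\delta<1$, and take the margins \eqref{eq:DLP}. Then both $d_{TV}(X_{ij},\Geom(z_{ij}))$ and $|\log(\E[X_{ij}]/z_{ij})|$ are bounded as follows.
\begin{description}
\item[(i)] \textup{[bottom right and sides]} They are $O(n^{-1/2})$ for every $B$.
\item[(ii)] \textup{[top left]} They are $O(n^{-1/2})$ for $B<B_c$, and $O(n^{-\delta/2})$ for $B\ge B_c$.
\end{description}
\end{corollary}

The corresponding total variation rates in \cite[Theorems 2.1 and 6.1]{DLP} are $n^{-1/2+o(1)}$ for the bottom right block, $n^{-\delta/2+o(1)}$ for the sides, and $n^{1/2-\delta+o(1)}$ for the top left block. Corollary \ref{cor:DLP} also removes the truncations from the expectations in \cite[Theorem 2.2]{DLP}.

\section{Conjectures}

There are two natural strengthenings that we do not prove. The first concerns sparse margins. Theorem \ref{thm:mean} is false without a density assumption (see \S\ref{ss:sparse}), but our counterexample involves only entries that vanish with high probability.

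\begin{conjecture}
The total variation bound in Corollary \ref{cor:intro} holds with an absolute constant for all positive nonincreasing margins.
\end{conjecture}

The second concerns the bound in terms of $i\wedge j$. The example behind Theorem \ref{thm:sharp} has $i\wedge j=1$, so it leaves room for a better exponent there.

\begin{conjecture}
For nonincreasing $\eps$-dense margins, $d_{TV}(X_{ij},\Geom(z_{ij}))\ls 1/(i\wedge j)$.
\end{conjecture}

\section{Log-concavity and flat directions}\label{s:flat}

In Sections \ref{s:flat}--\ref{s:TV} we fix nonincreasing $\eps$-dense margins $\bv=(\mathbf r,\mathbf c)$ and assume that $m\wedge n$ exceeds a large constant. Every statement has a transposed version, which we use freely. Put
\[
\mu_{kl}=\E[X_{kl}],\qquad S_{kl}(x)=\P(X_{kl}\ge x),\qquad V_k=\sum_l\mu_{kl}^2,\qquad W_l=\sum_k\mu_{kl}^2.
\]
Let $T(\bv')$ be the number of tables with margins $\bv'$. Let $\bu_{kl}$ be the margins of the matrix with a single $1$ in cell $(k,l)$. We call the vectors $\bu_{kl}$, $\bu_{kl}-\bu_{il}$ and $\bu_{kl}-\bu_{kj}$ \emph{roots}.

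\begin{theorem}[\cite{BrH,BLP}]\label{thm:lc}
For all margins $\bv'$ and every root $\bu$, the sequence $T(\bv'+x\bu)$, $x\in\mathbb Z$, is log-concave.
\end{theorem}

Indeed, for large $N$ these numbers are coefficients of $\prod_{k,l}\sum_{j=0}^N x_k^jy_l^{N-j}$. This polynomial is denormalized Lorentzian by \cite[Cor.~3.8]{BrH}, and \cite[Prop.~4.4]{BrH} applies.

Conditioning on $X_{kl}\ge x$ and subtracting $x$ from this entry gives a uniform table with margins $\bv-x\bu_{kl}$. So $S_{kl}(x)=T(\bv-x\bu_{kl})/T(\bv)$ is log-concave, and $S_{kl}(x+y)\le S_{kl}(x)S_{kl}(y)$. Summing this inequality gives, for any margins and all integers $y\ge1$,
\begin{equation}\label{eq:basic}
\P(X_{kl}<y)\le\frac{y}{1+\mu_{kl}},\qquad \sum_{x\ge1}xS_{kl}(x)\le\mu_{kl}(1+\mu_{kl}).
\end{equation}

We need a converse to Theorem \ref{thm:lc}, saying that $\log T$ is not too concave. A sequence $g$ is \emph{$L$-flat at $r$} if
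\[
g(r+x)\,g(r-x)\ge c_0\,g(r)^2\qquad\text{for all integers }0\le x\le L.
\]
Here $c_0>0$ is an absolute constant, small enough for the next lemma.

\begin{lemma}\label{lem:conv}
Let $w_1,\dots,w_N$ be log-concave sequences, each either finitely supported or the indicator of $\mathbb N$. Let $g$ be their convolution, and suppose $g(r)>0$. Let $(Y_l)$ have law proportional to $\prod w_l(y_l)$ on $\{\sum y_l=r\}$.
\begin{description}
\item[(i)] $g$ is $L$-flat at $r$ for $L=c_0(\sum\Var\,Y_l)^{1/2}$.
\item[(ii)] If $w_l=\mathbf 1_{[0,s_l]}$ and $2r\le\sum s_l$, the same holds for $L=c_0(\sum\E[Y_l^2])^{1/2}$.
\item[(iii)] \textup{(Efron \cite{Ef})} Each $Y_l$ is stochastically increasing in $r$.
\end{description}
\end{lemma}

\begin{proof}
Part (iii) holds because the convolution of the other sequences is log-concave, which gives a monotone likelihood ratio.

For (i) and (ii) we may assume that $r$ is not an endpoint of the support of $g$. Choose $q>0$ so that independent variables $Y_l'$ with laws proportional to $w_l(y)q^y$ have a sum $S$ with mean $r$. Let $\tau_l^2=\Var\,Y_l'$ and $\tau^2=\sum\tau_l^2$. A log-concave integer variable with variance $\tau^2$ has largest atom $\asymp1/(1+\tau)$, see \cite{BMM}, and hence has exponential tails on the scale $1+\tau$.

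If $\tau>1/2$, then $\E(S-r)^4\ls\tau^4$, so each of $\pm(S-r)$ lies in $[c\tau,K\tau]$ with probability $\gs1$. By unimodality, $\P(S=r+x)\asymp1/(1+\tau)$ for $|x|\le c\tau$. If $\tau\le1/2$, this follows from Chebyshev's inequality. Thus $g$ is $c\tau$-flat at $r$. Next,
\[
\E(Y_l-\E Y_l')^2\ls(1+\tau)\sum_y\P(Y_l'=y)\,\P(S-Y_l'=r-y)\,(y-\E Y_l')^2 .
\]
If $\tau_l^2\le\tau^2/2$, bound the second probability by $K/(1+\tau)$ to get $O(\tau_l^2)$. For the at most one remaining $l$, bound the first probability instead to get $O(\Var(S-Y_l'))$. So the sum over $l$ is $O(\tau^2)$, which proves (i). In (ii) we have $q\le1$. Then $Y_l'$ is a mixture of uniform variables on intervals $\{0,\dots,j\}$, so $(\E Y_l')^2\le4\tau_l^2$ and $\sum\E[Y_l^2]\ls\tau^2$.
\end{proof}

Fix two rows $i,k$ and a set $J$ of columns, and condition on all entries outside $\{i,k\}\times J$. This fixes the sums $s_l=X_{il}+X_{kl}$ and $r=\sum_{l\in J}X_{kl}$. The vector $(X_{kl})_{l\in J}$ then has the law in Lemma \ref{lem:conv} with $w_l=\mathbf 1_{[0,s_l]}$. We call the corresponding symmetric sequence $g$ the \emph{two-row count}.

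\begin{lemma}\label{lem:dense}
The matrix $(\mu_{kl})$ is nonincreasing in both indices, and $\mu_{kl}\gs1$.
\end{lemma}

\begin{proof}
Monotonicity follows from Lemma \ref{lem:conv}(iii). Hence $\mu_{1l}\ge\eps$, and $\P(X_{1l}\ge1)\gs1$ by \eqref{eq:basic}. For $k\ge2$, condition on all rows except $1$ and $k$, and let $g$ be the convolution of the $\mathbf 1_{[0,s_j]}$ with $j\ne l$. Count the pairs of solutions $y$ and $y-e_j$ with weight $y_j$. This gives $r_k\,g(r_k)\le(r_k+n)\,g(r_k-1)$. So if $s_l\ge1$, then $X_{kl}=1$ is at least $\eps/(1+\eps)$ times as likely as $X_{kl}=0$.
\end{proof}

In particular $V_k,W_l\gs m\wedge n$. Let $\cG(\la)$ be the set of margins $\bv'$ whose expected entries satisfy $\mu_{kl}(\bv')\ge\la\mu_{kl}$ for all $k,l$.

\begin{lemma}\label{lem:cond}
Let $\bv'\in\cG(\la)$, and let $1\le y\le1\vee\frac12\mu_{kl}(\bv')$ be an integer. Then $X_{kl}\ge y$ has probability $p\gs1$ under the margins $\bv'$, and $\bv'-y\bu_{kl}\in\cG(\la')$ with $\la'\gs1$.
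\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:basic}. The new margins are $c$-dense, so all new means are $\gs1$ by Lemma \ref{lem:dense}. It remains to treat cells whose old mean is large. By \eqref{eq:basic}, such an entry is below $p/4$ times its old mean with probability at most $p/2$, so its conditional mean is $\gs$ its old mean. For the cell $(k,l)$ itself, the new mean is at least $\mu_{kl}(\bv')-y$.
\end{proof}

\begin{definition}
A root $\bu$ \emph{has width $\sigma$} if for every $\la>0$ there is $c=c(\eps,\la)>0$ such that
\[
T(\bv'+x\bu)\,T(\bv'-x\bu)\ge c\,T(\bv')^2\qquad\text{for all }\bv'\in\cG(\la)\text{ and integers }0\le x\le c\sigma,
\]
provided $m\wedge n\ge1/c$. We only use widths with $\sigma^2\gs m\wedge n$.
\end{definition}

\begin{lemma}\label{lem:slope}
Let $\bu$ have width $\sigma$, and let $0\le x\le c\sigma$ be an integer.
\begin{description}
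\item[(i)] Suppose that $\bv''\in\cG(\la)$ and that $\bv'-\bv''$ are the margins of some table. Put $p=T(\bv'')/T(\bv')$ and $e^{-\theta}=T(\bv'-\bu)/T(\bv')$. Then
\[
\log\frac{T(\bv''-x\bu)}{T(\bv'')}=-\theta x+O\Bigl(\bigl(1+\log\tfrac1p\bigr)\frac x\sigma\Bigr).
\]
\item[(ii)] If $\bv'\in\cG(\la)$, then $\bv'-x\bu\in\cG(\la')$ with $\la'\gs1$.
\end{description}
\end{lemma}

\begin{proof}
(i) For all $y\in\mathbb Z$ we have $T(\bv''-y\bu)\le T(\bv'-y\bu)\le T(\bv')e^{-\theta y}$. So the concave function $\gamma(y)=\theta y+\log(T(\bv''-y\bu)/T(\bv''))$ is at most $\log(1/p)$, and $\gamma(0)=0$. For $L=\lfloor c\sigma\rfloor$ we have $\gamma(L)+\gamma(-L)\ge-K$, so $\gamma(\pm L)\ge-K-\log(1/p)$. By concavity, $\frac xL\gamma(L)\le\gamma(x)\le-\frac xL\gamma(-L)$.

(ii) Fix a cell $(k,l)$, take the largest $y$ allowed in Lemma \ref{lem:cond}, and put $\bv''=\bv'-y\bu_{kl}$. Under the margins $\bv'-x\bu$, the event $X_{kl}\ge y$ has probability $T(\bv''-x\bu)/T(\bv'-x\bu)$. This is $\gs1$ by (i) and the bound $T(\bv'-x\bu)\le T(\bv')e^{-\theta x}$.
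\end{proof}

Widths are found as follows. Partition all tables into classes, and let $g(x)$ be the number of tables with margins $\bv'+x\bu$ in a given class. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mix}
\sqrt{T(\bv'+x\bu)\,T(\bv'-x\bu)}\ge\sum_{\text{classes}}\sqrt{g(x)g(-x)}.
\end{equation}
So it suffices that the class of $X$ has a $c\sigma$-flat count with probability $\gs1$. We also use the elementary fact that a variable in $[0,M]$ with mean $\gs M$ is $\gs M$ with probability $\gs1$.

\begin{lemma}\label{lem:rows}
Let $k\ge2$ and $\bv'\in\cG(\la)$, and let $J$ be a set of columns. With probability $\gs1$, the two-row count of $\{1,k\}\times J$ is $c(\sum_{J}\mu_{kl}^2)^{1/2}$-flat at $\sum_JX_{kl}$. In particular, $\bu_{k1}-\bu_{11}$ has width $\sqrt{V_k}$.
\end{lemma}

\begin{proof}
Let $y_l=\lceil c\mu_{kl}\rceil$. Two applications of Lemma \ref{lem:cond} give $\P(X_{1l}\wedge X_{kl}\ge y_l)\gs1$. Let $\cF$ be generated by the entries outside $\{1,k\}\times J$. Then with probability $\gs1$,
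\[
\sum_Jy_l^2\,\P(X_{1l}\wedge X_{kl}\ge y_l\mid\cF)\gs\sum_Jy_l^2 .
\]
Now apply Lemma \ref{lem:conv}(ii) to whichever row has the smaller sum over $J$.
\end{proof}

Define $A_k$ and $B_l$ by
\[
e^{-A_k}=\frac{T(\bv-\bu_{k1}+\bu_{11})}{T(\bv)},\qquad e^{-B_l}=\frac{T(\bv-\bu_{1l}+\bu_{11})}{T(\bv)}.
\]
Two-row counts are symmetric and unimodal, so $A_k\ge0$. Also $S_{k1}(x)\le e^{-A_kx}$ by Theorem \ref{thm:lc}, so $A_k\le\Theta(\mu_{k1})$. Let $x=\lfloor c(\mu_{k1}\wedge\mu_{1l})\rfloor$. Lemma \ref{lem:slope}(i) with $\bv'=\bv$, $\bv''=\bv-x\bu_{1l}$ and $\bu=\bu_{k1}-\bu_{11}$ gives $S_{kl}(x)\gs e^{-A_kx}\gs1$. Together with Lemma \ref{lem:dense}, this shows
\begin{equation}\label{eq:min}
\mu_{kl}\asymp\mu_{k1}\wedge\mu_{1l}.
\end{equation}

\begin{lemma}\label{lem:corner}
The root $\bu_{11}$ has width $\sigma=\sqrt{V_1\wedge W_1}$.
\end{lemma}

\begin{proof}
Let $X$ have margins $\bv'\in\cG(\la)$. If $\mu_{11}\gs\sigma$, the claim follows from \eqref{eq:basic} and $T(\bv'+x\bu_{11})\ge T(\bv')$. So assume that $\mu_{11}/\sigma$ is below a small constant.

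Take a median of the $\mu_{k1}$ with weights $\mu_{k1}^2$, and a median of the $\mu_{1l}$ with weights $\mu_{1l}^2$. Transposing if necessary, assume that the first, $\mu_*$, is the larger. Let $I=\{k\ge2:\mu_{k1}\ge\mu_*\}$ and $J=\{l\ge2:\mu_{1l}\le\mu_*\}$. Each of these sets has weight at least $\sigma^2/2-\mu_{11}^2$. Fix a large constant $K_1$. Greedily assign disjoint sets $J_k\subseteq J$ to rows $k\in I$ so that
\[
K_1\mu_{k1}^2\le\sum_{l\in J_k}\mu_{1l}^2\le(K_1+1)\mu_{k1}^2,
\]
until the rows or the columns run out. The set $I'$ of rows served satisfies $\sum_{I'}\mu_{k1}^2\gs\sigma^2$. By \eqref{eq:min}, $\mu_{kl}\asymp\mu_{1l}$ for $l\in J_k$.

Put two tables in the same class if they differ by an integer combination of the following moves: add $1$ at $(1,1)$; or, for $k\in I'$ and $l\in J_k$, add $1$ at $(1,l)$ and $(k,1)$ and subtract $1$ at $(k,l)$. Each move changes the margins by $\bu_{11}$. Within a class, let $w_k(y)$ be the number of fillings of $\{1,k\}\times J_k$ compatible with $X_{k1}=y$. This is a two-row count, shifted and restricted to $y\ge0$. Up to a shift, the count of the class is the convolution of the $w_k$ with the indicator of $\mathbb N$, which accounts for $X_{11}$.

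Let $L_k=\lceil c\mu_{k1}\rceil$. Let $G_k$ be the event that $X_{11},X_{k1}\ge L_k$ and that the two-row count of $\{1,k\}\times J_k$ is $L_k$-flat at its current value. Lemma \ref{lem:cond}, used twice, and Lemma \ref{lem:rows} give $\P(G_k)\gs1$ if $K_1$ is large.

Let $\pi$ be the law of $X_{k1}$ given the class and all $X_{k'1}$ with $k'\ne1,k$. On $G_k$, the value $y=X_{k1}$ satisfies $\pi(y+L_k)\pi(y-L_k)\ge c_0\pi(y)^2$. So one of the points $y,y\pm L_k$ has mass $\gs\pi(y)$ and is at distance at least $L_k/2$ from the mean of $\pi$. Summing over $y$ and averaging, we get
\[
\Var(X_{k1}\mid\text{class})\gs L_k^2\,\P(G_k\mid\text{class}).
\]
Hence $\sum_{I'}\Var(X_{k1}\mid\text{class})\gs\sigma^2$ with probability $\gs1$. Lemma \ref{lem:conv}(i) and \eqref{eq:mix} finish the proof.
\end{proof}

\section{Approximate additivity of the expected table}\label{s:add}

Put $\theta_{kl}=\Theta(\mu_{kl})\asymp1/\mu_{kl}$, $h_{kl}=-\log S_{kl}(1)$ and $\sigma_{kl}=\sqrt{V_k\wedge W_l}$.

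\begin{lemma}\label{lem:tail}
With $h=h_{kl}$ and $\sigma=\sigma_{kl}$, we have
\begin{gather}
0\le e^{-hx}-S_{kl}(x)\ls e^{-hx}(1+hx)\,x/\sigma\qquad\text{for all }x\in\mathbb N,\label{eq:tail}\\
\theta_{kl}=h_{kl}+O(1/\sigma)=h_{11}+A_k+B_l+O(1/\sigma).\label{eq:pointwise}
\end{gather}
\end{lemma}

\begin{proof}
For $x\le c\sigma$, follow the path $\bv\to\bv-x\bu_{11}\to\bv-x\bu_{1l}\to\bv-x\bu_{kl}$. Each leg is along a root of width $\sigma$. By Lemma \ref{lem:slope}(ii), all these margins lie in $\cG(\la)$ with $\la\gs1$. Apply Lemma \ref{lem:slope}(i) with $\bv'=\bv$ to each leg in turn. With $h^*=h_{11}+A_k+B_l\ls1$, we get
\[
-\log S_{kl}(x)=h^*x+O\bigl((1+h^*x)\,x/\sigma\bigr).
\]
The case $x=1$ gives $h=h^*+O(1/\sigma)$. The upper bound in \eqref{eq:tail} follows for $x\le c\sigma$, and it is trivial for larger $x$. The lower bound holds by log-concavity.

If $h\sigma$ is large, summing \eqref{eq:tail} gives $\mu_{kl}=f(h)(1+O(1/h\sigma))$, so $\theta_{kl}=h+O(1/\sigma)$. If $h\sigma\ls1$, then \eqref{eq:tail} gives $\mu_{kl}\gs\sigma$, so both $\theta_{kl}$ and $h$ are $O(1/\sigma)$.
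\end{proof}

When $W_l$ is much smaller than $V_k$, we also need the errors in \eqref{eq:pointwise} to vary slowly down column $l$. Let $F_l(A)=\sum_{x\ge1}e^{-Ax}S_{1l}(x)$.

\begin{lemma}\label{lem:smooth}
For every $k$ we have $\sum_l\bigl(\mu_{kl}-F_l(A_k)\bigr)^2/\mu_{1l}^2\ls1$.
\end{lemma}

\begin{proof}
Assume $k\ge2$. Let $\cF$ be generated by the rows other than $1$ and $k$, and let $g$ be the two-row count. Put $r=r_k$ and $A=\log(g(r)/g(r-1))\ge0$. Write $\E_r$ for the expectation given $\cF$, and $\E_{r-1}$ for the same with $r$ replaced by $r-1$. Let $\tau^2=\sum_l\E_r(X_{kl}+1)^2$.

We use a Stein-type identity. Let $q=e^{-A_k}$ and $[y]=1+q+\dots+q^{y-1}$, so that $F_l(A_k)=\E\bigl(q\,[X_{1l}]\bigr)$. On $\{0,\dots,s_l\}$, the function $G(x)=(x+1)[s_l-x]$ is $s_l$-Lipschitz, is at most $(x+1)s_l$, and vanishes at $s_l$. Also $G(-1)=0$ and
\[
x-q\,[s_l-x]=G(x-1)-qG(x).
\]
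Decreasing $X_{kl}$ by one shows that $\E_rG(X_{kl}-1)=e^{-A}\,\E_{r-1}G(X_{kl})$. By Lemma \ref{lem:conv}(iii), the numbers $d_l=\E_rX_{kl}-\E_{r-1}X_{kl}$ are nonnegative, and $|\E_rG-\E_{r-1}G|\le s_ld_l$. Therefore
\[
|\mu_{kl}-F_l(A_k)|\le\E\Bigl[s_l\bigl(|A-A_k|\,\E_r(X_{kl}+1)+d_l\bigr)\Bigr].
\]
We have $\sum d_l=1$, and $\E[s_l^2]\ls\mu_{1l}^2$ by \eqref{eq:basic}. By the Cauchy--Schwarz inequality, it remains to prove that $\E[(A-A_k)^2\tau^2]\ls1$.

Since $r\ge\eps n$, we have $\tau^2\ls\sum_l\E_rX_{kl}^2$, so $g$ is $c\tau$-flat at $r$. Note that $c\tau\ge c\sqrt n\ge1$. Log-concavity gives $g(r+y)\le g(r)e^{Ay}$ for all $y$, so $g(r\pm L)\ge c_0\,g(r)e^{\pm AL}$ for $0\le L\le c\tau$. On the other hand, $\E[g(r\pm L)/g(r)]\le e^{\pm A_kL}$ by Theorem \ref{thm:lc}. Hence
\[
\E\bigl[e^{L|A-A_k|}\,;\ c\tau\ge L\bigr]\ls1.
\]
For the events $E_j=\{2^j\le c\tau<2^{j+1}\}$ this yields $\E[(A-A_k)^2\tau^2;E_j]\ls\P(E_j)^{1/2}$. Finally, by \eqref{eq:basic} and Jensen's inequality with weights $\mu_{kl}^2/V_k$,
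\[
\E\Bigl[\frac{\tau^2}{V_k}\Bigr]\ls1,\qquad \E\Bigl[\Bigl(\frac{\tau^2}{V_k}\Bigr)^{-1/4}\Bigr]\le\max_l\,\E\Bigl[\Bigl(\frac{X_{kl}+1}{\mu_{kl}}\Bigr)^{-1/2}\Bigr]\ls1.
\]
So $\P(E_j)$ decays geometrically on both sides of $2^j=\sqrt{V_k}$, and $\sum_j\P(E_j)^{1/2}\ls1$.
\end{proof}

We now put these estimates in the form needed later. For nondecreasing positive sequences $a=(a_1,\dots,a_m)$ and $b=(b_1,\dots,b_n)$, and for $t\ge0$, let
\begin{equation}\label{eq:VW}
V(t)=\sum_l\frac1{(b_l+t)^2},\qquad W(t)=\sum_k\frac1{(a_k+t)^2},\qquad\rho(t)=V(t)^{-1/2}+W(t)^{-1/2}.
\end{equation}
The functions $V$ and $W$ decrease, while $t^2V$ and $t^2W$ increase. So $\rho(t)$ increases and $\rho(t)/t$ decreases.

\begin{definition}
A matrix $\eta$ is \emph{admissible for $(a,b)$} if
\[
|\eta_{kl}|\ls\rho(a_k+b_l)\qquad\text{and}\qquad|\eta_{kl}|\ls b_le_{kl}+a_ke'_{kl}+\rho(0),
\]
for some nonnegative arrays $e,e'$ such that $\sum_le_{kl}^2\ls1$ for all $k$, $\sum_k(e'_{kl})^2\ls1$ for all $l$, and
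\[
e'_{kl}\le\bigl(b_l^2\,W(b_l)\bigr)^{-1/2}\ \text{ if }a_k<b_l,\qquad e_{kl}\le\bigl(a_k^2\,V(a_k)\bigr)^{-1/2}\ \text{ if }b_l<a_k .
\]
\end{definition}

\begin{prop}\label{prop:add}
Let $\xi_k=\theta_{k1}-\theta_{11}/2$ and $\zeta_l=\theta_{1l}-\theta_{11}/2$. Then $\theta_{kl}\asymp\xi_k+\zeta_l$, and the matrix $\eta_{kl}=\theta_{kl}-\xi_k-\zeta_l$ is admissible for $(\xi,\zeta)$.
\end{prop}

\begin{proof}
The first claim is \eqref{eq:min}. It gives $V_k\asymp V(\xi_k)$, $W_l\asymp W(\zeta_l)$ and $1/\sigma_{11}\asymp\rho(0)$. By \eqref{eq:pointwise}, $|\eta_{kl}|\ls1/\sigma_{kl}\ls\rho(\xi_k+\zeta_l)$.

Suppose that $\xi_k\le\zeta_l$; the other cells are treated by transposition. Then $A_k\le\theta_{k1}\le\theta_{1l}$. The derivative
\[
\frac{d}{dA}\Theta(F_l(A))=\frac{-F_l'}{F_l(1+F_l)}
\]
lies in $[0,1]$, as in \eqref{eq:basic}, because $e^{-Ax}S_{1l}(x)$ is submultiplicative. We claim that it is $1+O(1/\theta_{1l}\sigma_{1l})$ for $0\le A\le A_k$. We may assume that $\theta_{1l}\sigma_{1l}$ is large. Then by \eqref{eq:tail}, $F_l(A)$ and $F_l'(A)$ equal $f(h_{1l}+A)$ and $f'(h_{1l}+A)$ up to this relative error, and $-f'=f(1+f)$. This proves the claim.

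Since $F_l(A_k)\asymp\mu_{1l}\asymp\mu_{kl}$, integrating over $[0,A_k]$ gives
\[
|\theta_{kl}-\theta_{1l}-A_k|\ls\zeta_l\,\frac{|\mu_{kl}-F_l(A_k)|}{\mu_{1l}}+\frac{\xi_k}{\zeta_l\sqrt{W_l}}+\rho(0).
\]
By \eqref{eq:pointwise}, $|\theta_{k1}-\theta_{11}-A_k|\ls V_k^{-1/2}+\rho(0)$. So on these cells we can take
\[
e_{kl}=\frac{|\mu_{kl}-F_l(A_k)|}{\mu_{1l}}+\frac1{\zeta_l\sqrt{V_k}},\qquad e'_{kl}=\bigl(\zeta_l^2\,W(\zeta_l)\bigr)^{-1/2}.
\]
Their sums of squares over such cells are bounded, by Lemma \ref{lem:smooth} and \eqref{eq:VW}.
\end{proof}

\section{Stability of the typical table}\label{s:stab}

This section is deterministic. It treats the linearization of the equations for the typical table. Here constants depend only on those implied in the hypotheses.

\begin{lemma}\label{lem:linear}
Let $a_1,b_1\ge s>0$, and let $\eta$ be admissible for $(a,b)$. Let $\omega_k,\omega_l'\asymp1$, and let $\alpha_k,\beta_l$ be real numbers with $|\alpha_k|+s\asymp a_k$ and $|\beta_l|+s\asymp b_l$. For each cell let $p_{kl}\asymp a_k+b_l$, where
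\[
\text{either}\quad p_{kl}=\alpha_k+\beta_l,\qquad\text{or}\quad p_{kl}=s\ \text{ and }\ |\alpha_k|,|\beta_l|\le2s .
\]
Suppose that $D_{kl}=(\varphi_k-\psi_l+\eta_{kl})/p_{kl}^2$ satisfies $\sum_k\omega_kD_{kl}=0$ for all $l$ and $\sum_l\omega_l'D_{kl}=0$ for all $k$. Then $|\varphi_k-\psi_l|\ls\rho(a_k+b_l)$ for all $k,l$.
\end{lemma}

\begin{proof}
For $t\ge s$, let $\Phi(t)$ be the average of the $\varphi_k$ with weights $\omega_k/(\alpha_k^2+9t^2)$. Let $\Psi(t)$ be the average of the $\psi_l$ with weights $\omega'_l/(\beta_l^2+9t^2)$. Denote the total weights by $\widetilde W(t)\asymp W(t)$ and $\widetilde V(t)\asymp V(t)$. Let $\Gamma\ge1$ be the least number such that
\[
|\varphi_k-\Phi(t)|\le\Gamma\rho(a_k+t),\qquad|\psi_l-\Psi(t)|\le\Gamma\rho(b_l+t)\qquad\text{for all }k,l\text{ and }t\ge s.
\]
It is finite. We will show that $\Gamma\ls\sqrt\Gamma$. Inside sums we often drop the indices $k,l$. When $V,W,\rho$ appear without an argument, they are evaluated at $t$. Note that $VW\rho^2\asymp V+W$.

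\smallskip\noindent\emph{Step 1: an energy identity.}
Fix $t\ge s$, and put $E_k=(\varphi_k-\Phi(t))/(\alpha_k^2+9t^2)$. Then $\sum_k\omega_kE_k=0$, and
\begin{equation}\label{eq:diff}
p^2D-(\alpha^2+9t^2)E=\Phi(t)-\psi_l+\eta .
\end{equation}
Let $\gamma=(p^2+\alpha^2-\beta^2)/2p$ and $G=pD-\gamma E$. Direct expansion gives
\[
\bigl(p^2D-(\alpha^2+9t^2)E\bigr)(D-E)=G^2+(9t^2+\alpha^2-\gamma^2)E^2-(\beta^2+9t^2)DE .
\]
Multiply by $\omega_k\omega_l'/(\beta_l^2+9t^2)$ and sum over all cells. The term $DE$ disappears in the sum over $l$. The term $\Phi(t)-\psi_l$ from \eqref{eq:diff} disappears in the sum over $k$. Thus
\begin{equation}\label{eq:identity}
\sum_{k,l}\omega_k\omega'_l\,\frac{G^2+(9t^2+\alpha^2-\gamma^2)E^2}{\beta^2+9t^2}=\sum_{k,l}\omega_k\omega'_l\,\frac{\eta\,(D-E)}{\beta^2+9t^2}.
\end{equation}
If $p=\alpha+\beta$, then $\gamma=\alpha$. Otherwise $|\gamma|\le\frac52s$. In both cases $9t^2+\alpha^2-\gamma^2\ge t^2$ and $|p-\gamma|\ls b$. Substitute $D-E=(G-(p-\gamma)E)/p$ in \eqref{eq:identity}, and absorb the term containing $G$ into the left side. By the definition of $\Gamma$, we obtain
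\begin{equation}\label{eq:energy}
\mathcal E:=\sum_{k,l}\frac{G^2+t^2E^2}{(b+t)^2}\ls\Sigma_1+\Gamma\,\Sigma_2,
\end{equation}
where
\[
\Sigma_1=\sum_{k,l}\frac{\eta^2}{(a+b)^2(b+t)^2},\qquad\Sigma_2=\sum_{k,l}\frac{b\,|\eta|}{(a+b)(b+t)^2}\cdot\frac{\rho(a+t)}{(a+t)^2}.
\]

\smallskip\noindent\emph{Step 2: $\Sigma_1,\Sigma_2\ls V+W$.}
Since $4W(a_k+t)\ge\sum_{j\ge k}(a_j+t)^{-2}$, we have $\sum_k(a_k+t)^{-2}W(a_k+t)^{-1/2}\ls\sqrt W$. Hence
\begin{equation}\label{eq:sum}
\sum_k\frac{\sqrt{V(a_k+t)}\,\rho(a_k+t)}{(a_k+t)^2}\ls W+\sqrt{VW}.
\end{equation}
We treat the three terms in the bound on $|\eta|$ separately, using $\frac b{(a+b)(b+t)}\le\frac1{a+b+t}$.

\emph{The term $be$.} It contributes at most $\sum e^2/(a+t)^2\ls W$ to $\Sigma_1$. For $\Sigma_2$, use $\sum_le/(a+b+t)\ls\sqrt{V(a+t)}$ and \eqref{eq:sum}.

\emph{The term $\rho(0)$.} The cells with $a\vee b\ge t$ contribute $O(\rho^2VW)$ to $\Sigma_1$. The other cells form an $M\times N$ block on which $\sum(a+b)^{-2}\le MV(0)\wedge NW(0)$. They contribute $O((M+N)/t^2)=O(V+W)$. For $\Sigma_2$, use $\sum_l\frac1{(a+b+t)(b+t)}\le\sqrt{V(a+t)V}$ and \eqref{eq:sum} to get $O(\rho^2VW)$.

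\emph{The term $ae'$.} It contributes at most $\sum(e')^2/(b+t)^2\ls V$ to $\Sigma_1$. The cells with $a\ge b$ contribute to $\Sigma_2$ at most
\[
\sum_l\frac{\rho(b+t)}{(b+t)^2}\sum_{k:\,a\ge b}\frac{e'}{a+t}\ls\sum_l\frac{\rho(b+t)\sqrt{W(b+t)}}{(b+t)^2}\ls V+W,
\]
by the transpose of \eqref{eq:sum}. The cells with $a<b$ contribute at most
\[
\sum_{a<b}\frac{e'}{(b+t)^2}\biggl(\frac1{(a+t)\sqrt{W(a+t)}}+\frac1{(a+t)\sqrt{V(a+t)}}\biggr).
\]
If column $l$ has $M_l$ such cells, then $e'\le2M_l^{-1/2}$ on them, while $(a_k+t)^2W(a_k+t)\ge k/4$. So the first part is $O(V)$. The second part is at most
\[
\sum_{k,l}\frac{(e')^2}{(b+t)^2}+\sum_k\frac1{(a+t)^2V(a+t)}\sum_{l:\,b>a}\frac1{(b+t)^2}\ls V+W.
\]

\smallskip\noindent\emph{Step 3: bounds on average.}
We now know that $\mathcal E+\Sigma_1\ls\Gamma VW\rho^2$. In particular $\sum_kE_k^2\ls\Gamma W\rho^2/t^2$. By \eqref{eq:diff},
\[
\Phi(t)-\psi_l=pG+(p\gamma-\alpha^2-9t^2)E-\eta .
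\]
The coefficient of $E$ is either $\alpha\beta-9t^2$ or $O(t^2)$. So for every $k$,
\[
|\Phi(t)-\psi_l|\ls\frac{(a+t)(b+t)}t\Bigl(|G|+t|E|+\frac{|\eta|}p\Bigr).
\]
Square, divide by $(a+t)^2(b+t)^4$, and sum over all cells. This gives $\sum_l(\Phi(t)-\psi_l)^2/(b_l+t)^4\ls\Gamma V\rho^2/t^2$. Apply the Cauchy--Schwarz inequality to the bound on $\sum E_k^2$ and to the transpose of the last bound. We get
\begin{equation}\label{eq:avg}
\sum_k\frac{|\varphi_k-\Phi(t)|+|\varphi_k-\Psi(t)|}{(a_k+t)^3}\ls\sqrt\Gamma\,\frac{W(t)\rho(t)}t\qquad\text{for all }t\ge s.
\end{equation}

\smallskip\noindent\emph{Step 4: individual rows.}
Take $t=a_k$. The equation for row $k$ reads
\[
(\varphi_k-\Psi(t))\sum_l\frac{\omega'}{p^2}=\sum_l\omega'\Bigl(\frac1{p^2}-\frac1{\beta^2+9t^2}\Bigr)(\psi_l-\Psi(t))-\sum_l\frac{\omega'\eta}{p^2}.
\]
The difference of the two kernels is $O(t/(b+t)^3)$. So the first sum on the right is $O(\sqrt\Gamma\,V\rho)$ by the transpose of \eqref{eq:avg}. The second sum is $O(V\rho)$. Indeed, $|\eta|\ls\rho$ when $b\le t$. When $b>t$, we have $ae'\le W^{-1/2}$, and $\sum_le/(b+t)\ls\sqrt V$. Therefore
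\begin{equation}\label{eq:tie}
|\varphi_k-\Psi(a_k)|\ls\sqrt\Gamma\,\rho(a_k).
\end{equation}

\smallskip\noindent\emph{Step 5: comparing different scales.}
Let $\chi_k(t)=-\frac d{dt}\frac{\omega_k}{\alpha_k^2+9t^2}$, so that $0\le\chi_k\ls(a_k+t)^{-3}$. Then $\widetilde W\Phi'=-\sum_k\chi_k(\varphi_k-\Phi)$. By \eqref{eq:avg} and its transpose, $|\Phi'|,|\Psi'|\ls\sqrt\Gamma\rho/t$. Moreover,
\begin{equation}\label{eq:ode}
\bigl|\widetilde W\Phi'+\widetilde W'(\Phi-\Psi)\bigr|\le H:=\sum_k\chi_k\,|\varphi_k-\Psi| .
\end{equation}
Let $s\le t_1\le t_2$, and let $\bar a_k$ be the point of $[t_1,t_2]$ nearest to $a_k$. On this interval, $|\Psi(t)-\Psi(\bar a_k)|\ls\sqrt\Gamma\rho(t_2)|\log(t/\bar a_k)|$. Integrating, we get
\begin{equation}\label{eq:H}
\int_{t_1}^{t_2}H\,dt\ls\sum_k\frac{\bar a_k}{(a_k+\bar a_k)^3}\Bigl(|\varphi_k-\Psi(\bar a_k)|+\sqrt\Gamma\rho(t_2)\Bigr)\ls\sqrt\Gamma\,W(t_1)\rho(t_2).
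\end{equation}
Here we used \eqref{eq:tie} for the rows with $\bar a_k=a_k$, and \eqref{eq:avg} at $t_1$ and $t_2$ for the others.

Let $H^*$ be the transposed version of $H$. By \eqref{eq:ode} and its transpose,
\[
\bigl|\bigl(\widetilde V\widetilde W(\Phi-\Psi)\bigr)'\bigr|\le\widetilde VH+\widetilde WH^*,
\]
and the function being differentiated vanishes at infinity. Split $[t,\infty)$ at the points $t_j$ where $\widetilde V\widetilde W$ has dropped by the factor $16^j$. Then $\rho(t_j)\ls4^j\rho(t)$. Applying \eqref{eq:H} on each piece gives
\begin{equation}\label{eq:gap}
|\Phi(t)-\Psi(t)|\ls\sqrt\Gamma\sum_{j\ge0}16^{-j}\rho(t_{j+1})\ls\sqrt\Gamma\,\rho(t).
\end{equation}

We claim that $|\Phi(t_1)-\Phi(t_2)|\ls\sqrt\Gamma\rho(t_2)$ whenever $s\le t_1\le t_2$. If $W(t_1)\le4W(t_2)$, divide \eqref{eq:ode} by $\widetilde W$, integrate, and use \eqref{eq:H} and \eqref{eq:gap}. If $V(t_1)\le4V(t_2)$, do the same for $\Psi$ and use \eqref{eq:gap} again. One of these two cases holds if $V\wedge W$ changes by a factor at most $4$ on $[t_1,t_2]$. In general, split the interval at the points where $V\wedge W$ quadruples. Since $\rho\asymp(V\wedge W)^{-1/2}$, the bounds form a geometric series, and the claim follows.

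The claim, \eqref{eq:tie} and \eqref{eq:gap} give $|\varphi_k-\Phi(t)|\ls\sqrt\Gamma\rho(a_k+t)$, and likewise for columns. Hence $\Gamma\ls\sqrt\Gamma$, so $\Gamma\ls1$. The lemma now follows from \eqref{eq:gap} at $t=s$.
\end{proof}

\section{First moments and the proof of Theorem \ref{thm:mean}}\label{s:mean}

From now on $V,W,\rho$ are given by \eqref{eq:VW} for the sequences $(\xi,\zeta)$ of Proposition \ref{prop:add}. Given a small constant $\kappa>0$, define $s=s(\kappa)$ by $\rho(s)=\kappa s$. Since $\rho(1)\ls(m\wedge n)^{-1/2}$, this $s$ exists and is less than $1$. The \emph{core} is the block formed by the rows with $\xi_k<s$ and the columns with $\zeta_l<s$. Since $V(s)\wedge W(s)\le4/(\kappa s)^2$, the core has at most $16/\kappa^2$ rows or at most $16/\kappa^2$ columns.

\begin{prop}\label{prop:homotopy}
Let $\kappa$ be sufficiently small and fixed. Then $|\Theta(z_{kl})-\theta_{kl}|\ls\rho(\theta_{kl}+s)$ for all cells. Moreover, there is a matrix $U$ with margins $\bv$ such that $U_{kl}\asymp\mu_{kl}$ and $|\Theta(U_{kl})-\Theta(z_{kl})|\ls s$ for all cells, and $|U_{kl}-\mu_{kl}|\ls1/s$ on the core.
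\end{prop}

\begin{proof}
Until the last paragraph, constants do not depend on $\kappa$. Let $a_k=\xi_k\vee s$ and $b_l=\zeta_l\vee s$. Passing from $(\xi,\zeta)$ to $(a,b)$ preserves admissibility, and it changes $\rho$ on $[s,\infty)$ by at most a factor $2$.

We deform $\xi_k$ and $\zeta_l$ over time $\tau\in[0,1]$, within the region $|\xi_k(\tau)-\xi_k|\le a_k/4$, $|\zeta_l(\tau)-\zeta_l|\le b_l/4$. Put
\[
\alpha_k=2\tanh\tfrac{\xi_k(\tau)}2,\quad\beta_l=2\tanh\tfrac{\zeta_l(\tau)}2,\quad\omega_k=\cosh^{-2}\tfrac{\xi_k(\tau)}2,\quad\omega'_l=\cosh^{-2}\tfrac{\zeta_l(\tau)}2 .
\]
On the core, let $p_{kl}=s$ and $\tilde\eta_{kl}=0$. Off the core, let
\[
p_{kl}=\alpha_k+\beta_l,\qquad\tilde\eta_{kl}=\bigl(\mu_{kl}-f(\xi_k+\zeta_l)\bigr)\,p_{kl}^2/(\omega_k\omega_l').
\]
Off the core we have $\xi_k(\tau)+\zeta_l(\tau)\asymp a_k+b_l$, and
\[
-f'\bigl(\xi_k(\tau)+\zeta_l(\tau)\bigr)=\omega_k\omega_l'/p_{kl}^2,
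\]
because $-f'(\theta)=(2\sinh\frac\theta2)^{-2}$. Also $|\tilde\eta_{kl}|\ls|\eta_{kl}|$, so $\tilde\eta$ is admissible by Proposition \ref{prop:add}.

The equations in Lemma \ref{lem:linear}, with $\tilde\eta$ in place of $\eta$, form a Laplacian system on a connected graph. They have a unique solution with $\varphi_1=0$, and it depends smoothly on the data. Let the parameters evolve by $\dot\xi_k=\varphi_k$ and $\dot\zeta_l=-\psi_l$. Since $a_1=b_1$, Lemma \ref{lem:linear} gives
\[
|\dot\xi_k|\le K\rho(a_k)\le K\kappa a_k,\qquad|\dot\zeta_l|\le K\rho(b_l)\le K\kappa b_l .
\]
For small $\kappa$, the solution therefore stays in the region up to time $1$.

Let $U_{kl}=\mu_{kl}-\int_0^1\omega_k\omega'_lD_{kl}\,d\tau$. This matrix has margins $\bv$. Off the core, the integral gives $U_{kl}=f(\xi_k(1)+\zeta_l(1))$, so $U_{kl}\asymp\mu_{kl}$ and $|\Theta(U_{kl})-\theta_{kl}|\ls\rho(\theta_{kl})$. On the core, $|U_{kl}-\mu_{kl}|\le K\kappa/s$ and $\mu_{kl}\gs1/s$, so $U_{kl}\asymp\mu_{kl}$ there too. Thus $\Theta(U)$ is the sum of an additive matrix and a matrix supported on the core with entries $O(s)$.

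The matrix $U-Z$ has zero margins. So every cell where it is nonzero lies on a simple cycle of the complete bipartite graph along which its signs alternate. The alternating sum of $\Theta(U)-\Theta(Z)$ along this cycle has all its terms of one sign. Additive matrices contribute nothing to the sum, and the cycle has at most $32/\kappa^2$ cells in the core. Hence $|\Theta(U_{kl})-\Theta(z_{kl})|\ls s$. Since $s=\rho(s)/\kappa$, the first claim follows as well.
\end{proof}

Apply the proposition with one fixed value $\kappa_0$. This gives a constant $K_0$ such that
\begin{equation}\label{eq:main}
|\Theta(z_{kl})-\theta_{kl}|\le K_0\,\rho(\theta_{kl})\qquad\text{whenever }\theta_{kl}\ge s(\kappa_0).
\end{equation}
Now fix $\kappa=\kappa_0\wedge(2K_0)^{-1}$ and $s=s(\kappa)\ge s(\kappa_0)$. Off the corresponding core we have $\theta_{kl}\ge s$, so $z_{kl}\asymp\mu_{kl}$ by \eqref{eq:main}. The core needs a separate argument.

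\begin{prop}\label{prop:core}
We have $z_{kl}\asymp\mu_{kl}$ for all cells.
\end{prop}

\begin{proof}
Since $\Theta(Z)$ is additive and $z_{k1},z_{1l}\ge\eps$, we have $z_{kl}\asymp z_{k1}\wedge z_{1l}$. In view of \eqref{eq:min}, it suffices to treat the first row and the first column. Assume that the core is nonempty and, by symmetry, that $W(s)\le V(s)$. Then $W(s)\ls s^{-2}$, and the core has $M\ls1$ rows.

Take $U$ from Proposition \ref{prop:homotopy}. For every column, $\sum_{i>M}|U_{il}-z_{il}|\ls sW(s)\ls1/s$. Comparing column sums, we get
\begin{equation}\label{eq:colsum}
\sum_{i\le M}z_{il}=\sum_{i\le M}\mu_{il}+O(1/s)\qquad\text{for every column $l$ of the core.}
\end{equation}
Both $\mu$ and $z$ are $\gs1/s$ on the core. By monotonicity, it follows that $z_{1l}\asymp\mu_{1l}$ for all $l$.

Fix $2\le k\le M$. For a set $J$ of columns, let $V_J=\sum_J\mu_{1l}^2$. We claim that both matrices $P\in\{\mu,z\}$ satisfy
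\begin{align}
\sum_J(P_{1l}-P_{kl})&\le K\,V_J/P_{k1}+K\sqrt{V_J},\label{eq:up}\\
\sum_J(P_{1l}-P_{kl})&\ge c\sum_J\frac{\mu_{1l}^2}{\mu_{1l}+P_{k1}}-K\sqrt{V_J}\qquad\text{if }P_{k1}\le c\mu_{11}.\label{eq:low}
\end{align}
For $P=z$, put $A=\Theta(z_{k1})-\Theta(z_{11})$. Then $z_{1l}-z_{kl}\asymp A\mu_{1l}^2/(1+A\mu_{1l})$, which gives both bounds. For $P=\mu$, \eqref{eq:basic} gives $\mu_{1l}-F_l(A_k)\asymp A_k\mu_{1l}^2/(1+A_k\mu_{1l})$, and Lemma \ref{lem:smooth} gives $\sum_J|\mu_{kl}-F_l(A_k)|\ls\sqrt{V_J}$. Since $A_k\le1/\mu_{k1}$, we get \eqref{eq:up}. If $V_k/\mu_{k1}^2$ is large, then $A_k\gs1/\mu_{k1}$ by \eqref{eq:pointwise}, and we get \eqref{eq:low}. Otherwise the sum on the right of \eqref{eq:low} is $\ls\sum_J\mu_{1l}\mu_{kl}/\mu_{k1}\ls\sqrt{V_J}$, and \eqref{eq:low} is trivial.

Let $\Lambda$ be a large integer constant. Suppose that the ratio between $z_{k1}$ and $\mu_{k1}$ is sufficiently large in terms of $\Lambda$. Then we can write $\{P,Q\}=\{\mu,z\}$ and find $L$ such that $Q_{k1}<L/\Lambda$, $P_{k1}>\Lambda L$, and the interval $[L/\Lambda,\Lambda L]$ contains no $\mu_{1l}$ with $l\le\Lambda$. Note that $1/s\ls L/\Lambda$ and $\mu_{11}\gs\Lambda L$. Put
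\[
\Delta_l(P)=\sum_{i<k}(P_{il}-P_{kl}),\qquad J=\{l:\mu_{1l}<L\}.
\]
The matrices $P$ and $Q$ have the same row sums, so $\sum_l\Delta_l(P)=\sum_l\Delta_l(Q)$.

The columns $l\notin J$ belong to the core, and they include $l=1$. For these columns,
\[
\Delta_l(P)\le\sum_{i\le M}P_{il}-P_{kl},\qquad\Delta_l(Q)\ge\sum_{i\le M}Q_{il}-MQ_{k1},\qquad P_{kl}\gs L .
\]
So $\Delta_l(Q)-\Delta_l(P)\gs L$ by \eqref{eq:colsum}. For $l\in J$, use $\Delta_l(P)\le M(P_{1l}-P_{kl})$ with \eqref{eq:up}, and $\Delta_l(Q)\ge Q_{1l}-Q_{kl}$ with \eqref{eq:low}. Altogether,
\[
0<R:=(n-|J|)L+\sum_J\frac{\mu_{1l}^2}{\mu_{1l}+L/\Lambda}\le K\Bigl(\frac{V_J}{\Lambda L}+\sqrt{V_J}\Bigr),
\]
with $K$ independent of $\Lambda$. By the choice of $L$, either $n-|J|\ge\Lambda$, or $\mu_{1l}<L/\Lambda$ for all $l\in J$. Accordingly $R\ge\Lambda L+V_J/2L$ or $R\ge L+\Lambda V_J/2L$. In both cases $R\ge V_J/2L$ and $R\ge\sqrt{\Lambda V_J}$. For large $\Lambda$ this is a contradiction. Hence $z_{k1}\asymp\mu_{k1}$.
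\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:mean}}]
Write $\theta=\theta_{ij}$. By Propositions \ref{prop:core} and \ref{prop:add},
\[
\sum_l\Bigl(1\wedge\frac{z_{il}}{z_{ij}}\Bigr)^2\asymp\sum_l\frac{\theta^2}{(\xi_i+\zeta_l+\theta)^2}\asymp\theta^2V(\theta).
\]
Together with the transposed estimate, this gives $\nu_{ij}^{-1/2}\asymp\rho(\theta)/\theta$. Next,
\begin{equation}\label{eq:final}
|\Theta(z_{ij})-\theta|\ls\rho(\theta)\asymp\theta\,\nu_{ij}^{-1/2}.
\end{equation}
For $\theta\ge s$ this is \eqref{eq:main}. For $\theta<s$ it follows from Proposition \ref{prop:core}, since then $\rho(\theta)\ge\kappa\theta$. Finally, $|(\log f)'|=1+f\ls1/\theta$ between $\theta$ and $\Theta(z_{ij})$, and the theorem follows.
\end{proof}

\section{Total variation distance and the proof of Theorem \ref{thm:TV}}\label{s:TV}

\begin{prop}\label{prop:TV}
Let $h>0$. Suppose that $Y$ takes values in $\mathbb N$, has mean $\mu$, and satisfies $\P(Y\ge x+1)\le e^{-h}\,\P(Y\ge x)$ for all $x\in\mathbb N$. Then
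\[
d_{TV}\bigl(Y,\Geom(f(h))\bigr)\le2(1+\mu)\bigl(\Theta(\mu)-h\bigr).
\]
\end{prop}

\begin{proof}
Both mass functions are at least $(1-e^{-h})\P(Y\ge x)$ at every $x$. So the distance is at most $2-2(1-e^{-h})(1+\mu)=2(1+\mu)(e^{-h}-e^{-\Theta(\mu)})$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:TV}}]
Since $\nu_{ij}\le m\wedge n$, the theorem is trivial when $m\wedge n$ is bounded. Otherwise let $h=h_{ij}\wedge\Theta(z_{ij})$. Proposition \ref{prop:TV} applies to $\Geom(z_{ij})$, and by Theorem \ref{thm:lc} it applies to $X_{ij}$. Thus
\[
d_{TV}\bigl(X_{ij},\Geom(z_{ij})\bigr)\le2(1+\mu_{ij})(\theta_{ij}-h)+2(1+z_{ij})\bigl(\Theta(z_{ij})-h\bigr).
\]
This also holds if $h=0$, as the right side then exceeds $2$. Both differences are $O(\rho(\theta_{ij}))$ by \eqref{eq:pointwise} and \eqref{eq:final}. Both prefactors are $O(1/\theta_{ij})$. So the distance is $O(\nu_{ij}^{-1/2})$.
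\end{proof}

\section{Optimality of the rate and the proof of Theorem \ref{thm:sharp}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
Let $Y$ be a random vector in $\mathbb N^{n+1}$ with sum $n$, chosen with probability proportional to $(3/2)^{Y_1}$. Then
\[
\P(Y_1=x)\ \propto\ \Bigl(\frac34\Bigr)^x\prod_{j=0}^{x-1}\frac{2n-2j}{2n-1-j}=\Bigl(\frac34\Bigr)^x\bigl(1+O(x^2/n)\bigr),
\]
so $u:=\E[Y_1]=3+O(1/n)$. Consider $(m+1)\times(n+1)$ tables with margins
\[
\mathbf r=(2n,n,\dots,n),\qquad\mathbf c=m\,\E[Y]+(0,2,\dots,2).
\]
First let $m\to\infty$ through values for which $\mathbf c$ is integral, and then let $n\to\infty$. The margins are eventually $\frac12$-dense.

The number of tables with first row $\mathbf x$ is proportional to $(3/2)^{x_1}$ times the probability that $m$ independent copies of $Y$ sum to $\mathbf c-\mathbf x$. By the local central limit theorem, the ratios of these probabilities tend to $1$ as $m\to\infty$. So in the limit, $X_{12},\dots,X_{1,n+1}$ are independent $\Geom(2)$ variables conditioned to have sum at most $2n$, and $X_{11}$ is the deficit. The law $\Geom(2)$ has variance $6$. By the central limit theorem,
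\[
\E[X_{11}]\sim\sqrt{2/\pi}\,\sqrt{6n},\qquad\E[X_{11}^2]=O(n).
\]

In the typical table, $z_{21}\to u$ and $z_{22}\to1-u/n$ as $m\to\infty$, and $z_{12}=2-z_{11}/n$. Since $\Theta(3)-\Theta(1)=-\Theta(2)$, additivity gives
\[
\Theta(z_{11})=\Theta(2-z_{11}/n)-\Theta(2)+O(1/n).
\]
As $\Theta'(2)=-1/6$, we get $z_{11}\sim\sqrt{6n}$. Hence $\nu_{12}=n+1$ for large $m$, and
\[
\E[X_{12}]-z_{12}=\frac{z_{11}-\E[X_{11}]}n\asymp n^{-1/2}.
\]
Finally,
\[
\P(X_{12}=0)=\E\Bigl[\frac{n-1}{3n-1-X_{11}}\Bigr]=\frac13+\frac{\E[X_{11}]}{9n}+O\Bigl(\frac1n\Bigr),\qquad\frac1{1+z_{12}}=\frac13+\frac{z_{11}}{9n}+O\Bigl(\frac1n\Bigr).
\]
These two numbers also differ by order $n^{-1/2}$. It remains to choose $m=m(n)$ large enough.
\end{proof}

\section{Final remarks and open problems}

\subsection{Sparse margins}\label{ss:sparse}
The density assumption cannot be dropped from Theorem \ref{thm:mean}. Take $n/2$ columns with sum $1$ and $n/2$ columns with sum $2$. Take $m$ rows with sum $1$, and one more row holding the rest. Let $n\to\infty$ with $m$ fixed. In the $m$ light rows, every expectation is asymptotic to $1/n$. The entries of $Z$ in these rows are asymptotically proportional to $c_j/(1+c_j)$, so they are asymptotic to $6/(7n)$ or $8/(7n)$. Yet $\nu_{ij}\ge m$ in these rows, and $m$ is arbitrary.

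\subsection{The core}
When $\nu_{ij}$ is bounded, Theorem \ref{thm:mean} determines the order of $\E[X_{ij}]$, but the law need not be close to geometric. In the example of the previous section, $X_{11}/\sqrt{6n}$ is asymptotically half-normal and $\E[X_{11}]/z_{11}\to\sqrt{2/\pi}$. So the constant factor in Corollary \ref{cor:intro} cannot be replaced by $1+o(1)$. We do not know its best value, or which limit laws can occur in the core for general margins.

\end{document}
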